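# Subset Feedback Vertex Set in time $(4-\varepsilon)^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Subset Feedback Vertex Set has a randomized algorithm with running time $(4-\varepsilon)^k n^{O(1)}$ and polynomial space, for an absolute constant $\varepsilon>0$. This improves the $4^k n^{O(1)}$ bound obtained by LP-branching in 2014.

## 1. Introduction

An instance is an undirected graph $G$ with a set $S$ of edges. An *$S$-cycle* is a cycle containing an edge of $S$. A *solution* is a vertex set meeting all $S$-cycles, and any vertex may be used. Subset FVS asks for a solution of size at most $k$. The version in which $S$ is a vertex set is equivalent, with the same $k$ [1].

**Previous results.** Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk [1] gave a $2^{O(k\log k)}n^{O(1)}$ algorithm. Kawarabayashi and Kobayashi [2] independently proved fixed-parameter tractability. Wahlström, and Iwata, Wahlström and Yoshida [3], obtained $4^kn^{O(1)}$. Linear dependence on the number $m$ of edges was achieved by Lokshtanov, Ramanujan and Saurabh [4], and then with time $O(4^kkm)$ by Iwata, Yamaguchi and Yoshida [5].

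To our knowledge, 4 is the smallest known base, even for randomized algorithms. Faster algorithms are known for the special case $S=E(G)$, including the $2.7^k$ algorithm of [6] and a recent subexponential one [7]. We use neither.

**Theorem.** There are constants $\varepsilon,\kappa>0$ and a randomized polynomial-time algorithm that, given an instance and its optimum $k$, outputs an optimal solution with probability at least $\kappa(4-\varepsilon)^{-k}$.

Repeating this algorithm for each possible optimum up to the budget solves **Subset FVS in time $(4-\varepsilon)^kn^{O(1)}$ and polynomial space, with one-sided error.** Monotone local search [8, Theorem 1] turns time $c^kn^{O(1)}$ into $(2-1/c)^nn^{O(1)}$, so the resulting exact algorithm also has base below $1.75$.

The theorem is unconditional. Its proof is a limit argument and gives no numerical value for $\varepsilon$; any value extracted from it would be extremely small. We do not improve the deterministic bound.

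**Outline.** Suppose that no algorithm beats $4^{-k}$ on some sequence of instances. We use a series of sampling algorithms to show that these instances look cubic near $S$. This structure propagates until it fills a part of the graph with small boundary. We then guess the solution outside that part and solve the rest by matroid parity, which is a contradiction.

**Credit.** The relaxation and persistence lemma in Section 3 come from [3, 5]. Our cells are a variant of important separators [9]. The term "bubble" comes from [1], and sampling from $S$ is used in [4]. Exchange arguments like Lemma 5 appear in [10]. Matroid parity was applied to cubic Feedback Vertex Set in [11].

## 2. Hard sequences

Graphs may have loops and parallel edges. We write $N(U)$ for the neighbours of $U$ outside $U$, and $N[U]=U\cup N(U)$. From now on $k$ is the optimum. A set is *safe* if it is contained in an optimal solution.

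Let $\sigma(G)$ be the dimension of $\{Q\cap S\}$, where $Q$ ranges over the binary cycle space of $G$. Equivalently, it is the cyclomatic number of the graph obtained by contracting all edges outside $S$. The complement of a spanning forest of that graph consists of $\sigma(G)$ edges and meets every $S$-cycle. Deleting one end of each such edge shows that

$$k=\min_X\big(|X|+\sigma(G-X)\big)\le |S|. \tag{1}$$

Replacing $S$ by that complement is called *trimming*. It changes neither the $S$-cycles nor $\sigma$ of any subgraph. After trimming, the ends of each edge of $S$ are connected in $G-S$.

A *sampler* is a randomized polynomial-time algorithm with input $(G,S,k)$. It *succeeds* if it outputs an optimal solution. Section 3 recalls a *basic sampler* with success probability at least $4^{-k}$. A sequence of instances with $k\to\infty$ is *hard* if every sampler succeeds on it with probability at most $4^{-k+o(k)}$.

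Asymptotic notation refers to such a sequence, and we pass to subsequences freely. Guessing a constant number of integers of size $O(k)$ costs only a factor $2^{-o(k)}$.

**Lemma 1.**

(a) If the theorem is false, a hard sequence exists.

(b) Suppose that, on a hard sequence, a randomized polynomial-time procedure outputs with probability $2^{-o(k)}$ a member of a family $\mathcal D$ of safe sets of size $o(k)$. Then one can choose $D\in\mathcal D$ in each instance so that the instances $G-D$ form a hard sequence.

*Proof.* Enumerate the samplers, starting with the basic one. Let $A_m$ run the first $m$ and return the best solution found.

(a) Choose the $m$-th instance so that $A_m$ succeeds with probability less than $4^{-m}(4-1/m)^{-k}$. The basic sampler forces $k>m$, and the sequence is hard.

(b) Compose the procedure with $A_m$ for fixed $m$. By hardness, eventually there is a $D\in\mathcal D$ such that $A_m$ succeeds on $G-D$ with probability at most $(4-1/m)^{-k}$. Now let $m$ grow slowly. ∎

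A function on $O(k)$ objects is *tight* if for every $\delta>0$ there is a constant $L$ such that, eventually, it exceeds $L$ on at most $\delta k$ objects.

## 3. Rooted branching

Let $\hat G$ be obtained by subdividing every edge three times. For each edge of $S$, put one of its four pieces in $S$. This preserves the optimum and hardness. In this section we work in $\hat G$ and call it $G$.

Label each $e\in S$ by its unit vector in $\mathbb F_2^S$, and all other edges by 0. A subgraph has no $S$-cycle exactly when it has a *potential*: a vertex labelling $p$ such that $p(u)+p(v)$ is the label of $uv$ for each of its edges.

A *region* is a connected vertex set $U$ inducing no $S$-cycle. Its potential $p_U$ is unique up to translation. A vertex $v\in N(U)$ is a *conflict* if $U+v$ is not a region. Put $c_U(v)=2$ for conflicts, $c_U(v)=1$ for other neighbours, and $c_U(v)=0$ elsewhere. The *cost* of $U$ is $c(U)=\sum_v c_U(v)$. A *minimizer* for a region $R$ is a region of least cost containing $R$.

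We use the following result of [3, 5]. Minimize $\sum_v x_v$ over $x\ge0$ with $x=0$ on $R$, subject to every closed walk from $R$ with nonzero label sum having weight at least 1, counting multiplicities. This LP has a half-integral optimum, computable in polynomial time.

Every region $U\supseteq R$ gives the feasible point $c_U/2$. Conversely, for half-integral feasible $x$, the vertices reachable from $R$ through vertices of weight zero form a region $U$ with $x\ge c_U/2$. Thus we can compute a minimizer. By trying to add neighbours, we can compute an inclusion-maximal one.

**Lemma 2 (persistence).** If an optimal solution $Y$ avoids $R$, and $U$ is a minimizer for $R$, then some optimal solution avoids $U$.

*Proof.* Let $I$ be the component of $G[U\setminus Y]$ containing $R$. Put
$$J=\{v\in N(I)\setminus Y: c_U(v)=1\},\qquad Y'=(Y\setminus U)\cup(N(U)\setminus J).$$
Take a potential of $G-Y$ agreeing with $p_U$ on $I$. Using it outside $U$, and $p_U$ inside, gives a potential of $G-Y'$.

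On $N(U)$ we have $c_I\le c_U$, strictly outside $J\cup Y$. Every other neighbour of $I$ lies in $Y\cap U$ and has $c_I=1$. So $c(U)\le c(I)$ gives $|N(U)\setminus(J\cup Y)|\le|Y\cap U|$, that is, $|Y'|\le|Y|$. ∎

### The branching process

A state consists of a deleted set $D$ and a region $R$ of $G-D$. Costs are computed in $G-D$. The state is *good* if some optimal solution contains $D$ and avoids $R$.

To *settle* a state, replace $R$ by a maximal minimizer and delete its conflicts. This preserves goodness. Afterwards $R$ has no conflicts, and every larger region has larger cost.

In a good settled state, $\Phi=2|D|+c(R)$ is at most $2k$. Indeed, after removing the optimal solution, the component containing $R$ has cost at most $2(k-|D|)$.

At the start, and whenever $N(R)=\emptyset$, stop if no $S$-cycle remains. Otherwise let $R$ be a vertex of degree two on an $S$-cycle, and settle. This preserves goodness and does not decrease $\Phi$.

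A *step* chooses $v\in N(R)$ and a maximal minimizer $U$ for $R+v$. Put $g=c(U)-c(R)\ge1$ and $A=U\cap N(R)$. There are two outcomes.

- **Keep.** Replace $R$ by $U$ and settle. This raises $\Phi$ by $g$.
- **Delete.** Delete $A$ if $g=1$, and delete $v$ otherwise. Then settle.

Deleting $i$ neighbours of $R$ lowers $c(R)$ by $i$, and lowers the cost of any larger region by at most $2i$. So the second outcome also raises $\Phi$.

From a good state, at least one outcome is good. This follows from Lemma 2, since for $g=1$ the set $U$ is a minimizer for $R+y$ for every $y\in A$. A run through good states has at most $2k$ steps and finds an optimal solution. Choosing outcomes by fair coins gives the basic sampler.

Call $v$ *regular* if $g=1$, $A=\{v\}$, and $U$ has no conflicts. In that case $N(U)$ consists of $N(R)-v$ and two new vertices. At an irregular vertex, call one outcome *special*: keep if $g\ge2$ or $U$ has a conflict, and delete otherwise.

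Fix a constant $\Delta$. A state is *calm* if no irregular vertex is available after any sequence of fewer than $\Delta$ regular keep steps. At a non-calm state, choose $v$ along a shortest sequence leading to an irregular vertex. Break all ties deterministically.

**Lemma 3.** In a hard sequence, every run through good states deletes all but $o(k)$ of its vertices singly, in delete steps at calm states.

*Proof.* Suppose the run has $a$ keep steps with $g\ge2$, and $b\le k$ delete steps. It has at most $2k-a$ steps, so fair coins and hardness give $a=o(k)$.

A coin that deletes with probability $b/2k$ follows the run with probability at least $2^{-2k\,h(b/2k)}$, where $h$ is binary entropy. Hence $b=k-o(k)$. The number of special outcomes is at most $a+k-b=o(k)$.

Consider a third sampler. At a non-calm state outside a block, it starts a *block*. A particular sequence of $d\le\Delta$ outcomes, namely $d-1$ keeps followed by a special outcome, is then available. The block ends when this sequence is completed or first departed from.

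Compared with fair coins, halve the probability of completion, and multiply the probabilities of all departures by
$$\frac{1-2^{-d-1}}{1-2^{-d}}\ge1+2^{-\Delta-1}.$$
Use fair coins outside blocks. Every delete step at a non-calm state ends a block. If the run has $b'$ such steps, this sampler follows it with probability at least $4^{-k}2^{-o(k)}(1+2^{-\Delta-1})^{b'}$. Thus $b'=o(k)$. ∎

An *$L$-knot* is a set $T+x$, where $T$ is a region with $|N(T)|\le L$ and $x$ is a conflict of $T$.

**Lemma 4.** In a hard sequence, the graphs $\hat G$ have the following properties.

(a) There is a safe set $Z$ of size $o(k)$ with $\sigma(\hat G-Z)\le2k$.

(b) For fixed $L$, every family of disjoint $L$-knots has size $o(k)$.

*Proof.* (a) Let $Z$ be the set of exceptional vertices in Lemma 3 for $\Delta=1$. Delete $Z$ first, then the other vertices in the order of the run. It suffices to show that each of these later deletions lowers $\sigma$ by at most 2.

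Let $v$ be the vertex deleted. Let $R,U$ be as in its step, and let $u_1,u_2$ be the two new neighbours. The present graph is an induced subgraph of the graph at that step, and it contains $R$. Its edges with an end in $U$ form a subgraph $K$ that has a potential.

Consider the cycle-space elements $Q$ for which $Q\cap K$ has even degree at $u_1$ and $u_2$. They form a subspace of codimension at most 2. For such $Q$, the odd vertices of $Q\cap K$ lie in $N(R)-v$. Replace $Q\cap K$ by a sum of paths through $R$ pairing these vertices. The result avoids $v$. It has the same intersection with $S$, because $K$ has no $S$-cycle.

(b) Take $\Delta=10L+4$. Every knot loses a vertex during the run. By Lemma 3, it suffices to show that the first vertex $v$ lost by a knot $T+x$ is not the vertex of a delete step at a calm state. Suppose it is, and work in the graph of that state.

Let $Y$ be an optimal solution avoiding $R$. Then $|Y\cap T|\le L$, since otherwise we could replace $Y\cap T$ by $N(T)$. The component of $R\cup(T\setminus Y)$ containing $R$ has cost at most $|N(R)\setminus N[T]|+4L$. Hence $|N(R)\cap T|\le4L$.

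Now keep $v$ instead of deleting it. Then $N[R]$ meets $T$. Extend $p_R$ to $N(R)$, and translate $p_T$ so that the two agree at some vertex of $N[R]\cap T$. Let $\alpha$ and $\beta$ count the agreeing and disagreeing vertices of $N(R)\cap T$. Initially $\alpha-\beta\ge-4L-2$.

In a settled state we always have $\alpha-\beta\le2L$. To see this, add to $R$ everything reachable from agreeing neighbours within $T\setminus R$ while avoiding disagreeing neighbours. The result is a region of cost at most $c(R)-\alpha+\beta+2L$.

Continue keeping agreeing neighbours in $T$ as long as any exist. The first $\Delta$ steps are regular. At most $L$ of them bring a new vertex of $N(T)$ into $N[R]$, and each of those lowers $\alpha-\beta$ by at most 3. Every other step stays within $T$ and replaces one agreeing neighbour by two.

So after at most $10L+2$ further steps, $\alpha=0$. All agreeing vertices now lie in $R$, and their neighbours in $T$ also agree. Since $T$ is connected, $T\subseteq R$. This is impossible, because $x$ is a conflict of $T$ and $R$ is a region without conflicts. ∎

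## 4. Bubbles and cells

We return to arbitrary graphs. Let $M\supseteq S$ be a set of *marked* edges. Form $H=H_M$ by removing each marked edge and attaching a new pendant vertex at each of its two ends. These pendant vertices are *terminals*. The two from one edge are *mates*, and the neighbour of a terminal is its *carrier*.

For $X\subseteq V(G)$, a *bubble* is a component of $H-X$ containing a terminal. The marked edges form a multigraph $\Gamma$ on the bubbles. For $M=S$, its cyclomatic number is $\sigma(G-X)$.

Call $X$ *rigid* if it is an inclusion-minimal minimizer in (1). A rigid set is safe. If $D\subseteq X$, then $X\setminus D$ is rigid in $G-D$.

**Lemma 5.** If $X$ is rigid, every nonempty $X'\subseteq X$ is adjacent in $H$ to at least $|X'|+2$ bubbles.

*Proof.* First let $M=S$, and let $X'$ be adjacent to $b$ bubbles. Restoring $X'$ only identifies nodes of $\Gamma$ among these $b$, so it raises $\sigma$ by at most $\max(b-1,0)$. By rigidity it raises $\sigma$ by at least $|X'|+1$.

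For larger $M$, each of these bubbles yields a distinct bubble adjacent to $X'$: either a piece of it, or a terminal on an edge joining it to $X'$. ∎

For $U\subseteq V(H)$, let $j(U)=|N(U)|$, let $s(U)$ count the terminals in $U$, and put $f=j+s$. The vertices counted by $f(U)$ are the *units* of $U$. The function $f$ is submodular. A *cell* is a connected set all of whose connected proper supersets have larger $f$.

For connected $R$, take the largest superset minimizing $f$, and let $\operatorname{cl}(R)$ be its component containing $R$. This component is also a minimizer. It is a cell and is computable in polynomial time. By submodularity, every cell containing $R$ contains $\operatorname{cl}(R)$. These definitions apply equally after deleting nonterminals from $H$.

**Exploration.** Let $t$ be a terminal whose component contains another terminal. Start from $R=\operatorname{cl}(\{t\})$, which has $f(R)=2$. While $N(R)\neq\emptyset$, choose $v\in N(R)$ and put
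$$U=\operatorname{cl}(R+v),\qquad g=f(U)-f(R)\ge1,\qquad A=U\cap N(R).$$
Either *keep* $v$, replacing $R$ by $U$ and writing $g$ plus signs, or *delete* $v$, writing one minus sign. Call $v$ *simple* if $g=1$ and $A=\{v\}$. If $g=1$, then $U$ is a minimizer for $R+y$ for each $y\in A$, so

$$g=1,\ y\in A\quad\Longrightarrow\quad v\in\operatorname{cl}(R+y). \tag{2}$$

For any fixed rule for choosing $v$, each cell $C\ni t$ is reached by exactly one run. Its word has $j(C)$ minus signs and $f(C)-2$ plus signs. These words form a prefix-free code. Therefore

$$w(C):=2^{-(2j(C)+s(C)-2)}\qquad\text{satisfies}\qquad \mu(t):=\sum_{C\ni t}w(C)\le1. \tag{3}$$

Fair coins produce $C$ with probability at least $w(C)$.

Call $t$ *$L$-full* if, for every cell $R\ni t$ with $f(R)\le L$, all neighbours of $R$ are simple.

**Lemma 6.** If $t$ is not $L$-full, then $\mu(t)\le1-2^{-L}$.

*Proof.* Let $R$ and $v$ witness this. Use a rule that first chooses vertices of $R$, and then $v$. The word of $f(R)-2$ plus signs leads to $R$.

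If $g\ge2$, no codeword continues with $+-$. Otherwise choose $y\in A-v$ after deleting $v$; by (2), no codeword continues with $-+$. In either case some word of length at most $L$ is incomparable with every codeword. ∎

A *hub* is a vertex of $X$ adjacent to at least four bubbles.

**Lemma 7.** Let $X$ be rigid, let $D\subseteq X$, and work in $H-D$. Let $B$ be a bubble.

(a) $B$ is a cell.

(b) A hub adjacent to a cell $R\subseteq B$ is not simple.

(c) If $N(B)\ne\emptyset$, a fixed randomized exploration from any terminal of $B$ finds $B$ with probability at least $w(B)2^{q/2}$, where $q$ counts the hubs in $N(B)$.

*Proof.* Every bubble meeting $N[U]$ contains a unit of $U$.

(a) A connected $U\supsetneq B$ absorbs a nonempty set $X'\subseteq N(B)$. It loses these $|X'|$ units of $B$. By Lemma 5, it gains at least $|X'|+1$ units in other bubbles.

(b) Absorbing the hub gains at least three units in other bubbles. So $g\ge3-|A|$.

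(c) If $g\ge2$, keep with probability $1/4$ and delete with probability $3/4$. If $g=1$, use a fair coin to keep $v$ or delete all of $A$. By (2), this is consistent with finding $B$.

Compare with a factor $1/2$ per written sign. No step loses. The two kinds of deletion gain factors $3/2$ and $2^{|A|-1}$ respectively. By (b), the gain is at least $\sqrt2$ per hub. ∎

## 5. Cleaning a hard sequence

**Lemma 8.** If a hard sequence exists, then there is one with $|S|=O(k)$ and with rigid sets $X$ satisfying the following, for $M=S$.

- **(T)** $f$ is tight on the bubbles.
- **(U)** Any $o(k)$ vertices of $X$ are adjacent to $o(k)$ bubbles.
- **(N)** $G$ has minimum degree at least 3, and $G-S$ is simple. Every nonempty vertex set incident with no edge of $S$ has at least three neighbours.

*Proof.* **Step 1: bounding $|S|$.** Replace $G$ by $\hat G$. Take $Z$ from Lemma 4(a) and an optimal solution $Y\supseteq Z$. During this step, $k$ keeps its initial value. We repeatedly trim $S$ and, if $|S|>18k$, perform the following round.

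Since $\sigma(G-Z)\le2k$, the set $Z$ has at least $|S|-2k$ bubbles. At most $2|S|/3$ have three or more terminals, and at most $k$ meet $Y$. So with probability at least $1/12$, a random terminal lies in a bubble $B$ that avoids $Y$ and has $s(B)\le2$.

Put $j=j(B)$. We have $j\ge1$: after trimming, a whole component of $H$ with a terminal contains the vertices of an $S$-cycle, and so meets $Y$.

Explore to find $C=\operatorname{cl}(B)$, and guess the other terminal of $B$, if there is one. Since $f(C)\le j+2$, this succeeds with probability $2^{-O(j)}$. Let $D$ consist of $N(C)$ and the carriers of the terminals in $C\setminus B$. Then $|D|\le f(C)-s(B)\le j$.

Replace $N(B)$ by $D$ in both $Y$ and $Z$. In neither case are two terminals newly connected. Indeed, a surviving path through $N(B)$ lies in $C$, so its terminal ends belong to $B$. Hence $Y$ remains an optimal solution, and $\sigma(G-Z)$ does not increase.

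Now delete $D$. This shrinks $Z$ by at least $j$. By induction, all rounds succeed with probability $2^{-O(|Z|)}=2^{-o(k)}$. Lemma 1(b) gives a hard sequence with at most $40k$ terminals.

**Step 2: property (T).** Fix a rigid $X$. Call a bubble *$J$-heavy* if $j\ge J$, $s\le\sqrt J$, and at least half its neighbours are hubs. Choose $J_0$ so that $40J2^{\sqrt J}\le2^{J/8}$ for all $J\ge J_0$.

Consider the following ideal process in $H$. While some $J\ge J_0$ has at least $k/J$ bubbles that are $J$-heavy, take the least such $J$, choose one of these bubbles uniformly, and delete its neighbours.

An algorithm imitates this by choosing a random terminal and applying Lemma 7(c). Its probability of finding a given eligible bubble, divided by the ideal probability, is at least
$$\frac1{40J}\,2^{-\sqrt J}\,4^{-j}\,2^{j/4}\ \ge\ 4^{-j}2^{j/8}.$$
For some $d$, the ideal process deletes exactly $d$ vertices with probability at least $1/(k+1)$. Guessing the number of rounds, the algorithm outputs such a set with probability at least $4^{-d}2^{d/8}/(k+1)^2$.

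Finishing with the basic sampler shows that $d=o(k)$, so Lemma 1(b) applies. Afterwards, for every $J\ge J_0$, the number of bubbles with $j\ge J$ is at most
$$k/J+40k/\sqrt J+6k/J.$$
The last term holds because each non-hub is adjacent to at most three bubbles. Since $s$ is tight by Markov's inequality, (T) follows.

**Step 3: property (U).** For $x\in X$ let $\omega(x)=\sum_B 1/j(B)$, summed over the adjacent bubbles. Then $\omega(X)=O(k)$.

Pass to a subsequence on which $\max_{|Z|\le k/r}\omega(Z)/k$ converges for every integer $r\ge1$. These limits decrease to some $\psi$. Letting $r$ grow slowly gives sets $Z\subseteq X$ of size $o(k)$ with $\omega(Z)/k\to\psi$. Any further $o(k)$ vertices then have total $\omega$-value $o(k)$.

Let $V_L$ be the union of $N(C)$ over all cells $C$ that contain a terminal and have $f(C)\le L$. By (3), $|V_L|\le40kL4^L$. If $L^*\to\infty$ slowly enough, we can compute $V_{L^*}$ and guess $Z\cap V_{L^*}$ with probability $2^{-o(k)}$. Delete this set, using Lemma 1(b).

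Let $Z'$ be any $o(k)$ remaining vertices of $X$, and fix $L$. At most $L\,\omega(Z'\setminus Z)=o(k)$ of the bubbles that had $f\le L$ are adjacent to $Z'$. Together with (T), this gives (U).

**Step 4: property (N).** Apply these rules exhaustively.

- Delete a vertex of degree at most 1.
- Replace a loopless vertex of degree 2 by an edge, which is in $S$ if either old edge was.
- Delete a loop outside $S$, or one of two parallel edges outside $S$.
- Delete a connected set incident with no edge of $S$ and having at most two neighbours. If it has two, join them by an edge outside $S$.

By Lemma 5, the removed vertices belong to no rigid set. For sets $Y$ avoiding them, $\sigma(G-Y)$ is unchanged. Thus the optimum, the rigidity of $X$, and hardness are preserved.

Finally, delete every vertex whose only edge is a loop in $S$. These vertices lie in every solution, so hardness implies that there are $o(k)$ of them. None lies in $X$.

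Under these rules, and under deletion of vertices of $X$, each new bubble comes from a distinct old one and has no additional neighbours. Hence (T) and (U) persist. ∎

## 6. The structure of a hard sequence

Fix the sequence and the sets $X$ from Lemma 8. An edge is *bad* if it lies on a cycle with no edge of $S$ and at most one vertex of $X$. By Lemma 5, a degree-three vertex of $X$ is incident with no bad edge.

Call $M\supseteq S$ *admissible* if:

- a fixed deterministic polynomial-time algorithm computes $M$, and $|M|=O(k)$;
- the bubbles of $H_M-X$ satisfy (T) and (U);
- $M$ contains $o(k)$ bad edges.

The set $S$ is admissible. Fix any admissible $M$. We first note that

$$f(U)\ge3\quad\text{for every connected }U\subseteq V(H)\text{ containing a nonterminal.} \tag{4}$$

Otherwise, taking the closure, we may assume $U$ is a cell with $f(U)\le2$. It contains every terminal carried by its vertices. Its neighbours and the carriers of its terminals form a set $Q$ of size at most 2. By the last part of (N), all nonterminals of $U$ lie in $Q$. Since $H$ is simple, they have degree at most 2, contradicting (N).

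In particular, each $\{t\}$ is a cell of weight $1/2$, which we call *trivial*.

### 6.1 True cells and patterns

Choose a set $E_0\subseteq S$ of $\sigma(G-X)$ edges meeting all $S$-cycles of $G-X$. Adding to $X$ an arbitrary end of each edge of $E_0$ gives an optimal solution. In particular, all the added vertices are distinct.

Let $E_1$ consist of $E_0$ and the bad marked edges. Then $\Gamma-E_1$ is a forest. Root each of its trees.

A *pointed cell* is a pair $(t,C)$, where $C$ is a cell containing the terminal $t$. The following pointed cells are called *true*:

- $(t,B)$, where $B$ is a non-root bubble and $t$ belongs to its parent edge;
- $(t,\{t\})$, for both terminals $t$ of each edge of $E_1$.

There are $|M|+|E_1|$ true cells, with at most one pointed at each terminal. If $(t,C)$ is true and $u\ne t$ is a terminal in $C$, then there is a true cell pointed at the mate of $u$. Call it a *child* of $(t,C)$. This makes the true cells a rooted forest.

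A *pattern* is a finite rooted tree of pointed cells, not necessarily true, built in the same way. For each of its cells $(t,C)$, every terminal $u\in C-t$ either has one child, pointed at its mate, or is left *open*. A pattern is *complete* if it has no open terminals, and *true* if all its cells are true.

The *size* of a pattern $P$ is the sum of $f$ over its cells. Let $j(P)$ be the sum of $j$, and $w(P)$ the product of $w$. If $P$ has $z$ open terminals, then $\sum(s-2)=z-1$ over its cells, so

$$4^{-j(P)}=2^{z-1}w(P). \tag{5}$$

By (3) and induction on height, the complete patterns with root $(t,C)$ have total weight at most $w(C)$. There are $O(k)$ patterns of any bounded size, and they can be listed in polynomial time.

**Lemma 9.** Let $\mathcal F$ be a polynomial-time computable family of patterns of bounded size. The number of true patterns in $\mathcal F$ is at most
$$\sum_{P\in\mathcal F}4^{-j(P)}+o(k).$$

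*Proof.* Let $L$ bound the size. The *tokens* of a true cell of the first kind are its neighbours, which lie in $X$. The token of a true cell of the second kind is its edge. Each true cell lies in a number of true patterns of size at most $L$ that is bounded in terms of $L$.

Fix $\delta>0$. Only $O(k/K)$ vertices of $X$ are adjacent to more than $K$ bubbles with $f\le L$. By (U), for a large enough constant $K$, these vertices are eventually adjacent to at most $\delta k$ bubbles. Discard the true patterns containing one of those bubbles or a terminal of a bad edge. This discards $O(\delta k)$ patterns. Each remaining pattern shares a cell or token with only $O(1)$ others.

Suppose a remaining pattern has a repeated token. Identify terminals with the outer subdivision vertices of marked edges in $\hat G$. Let $T$ consist of:

- the bubbles of the pattern;
- the subdivision vertices of unmarked edges incident with them;
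- the midpoints of the marked edges linking these bubbles in the pattern.

The set $T$ is connected and avoids $X$ and the midpoints of $E_0$. It is therefore a region, and $|N(T)|\le L$.

If the repeated token is an edge of $E_0$, its midpoint is a conflict of $T$. If it is a vertex $x\in X$, then $T+x$ contains a cycle through a linking edge. That edge is not bad, so the cycle is an $S$-cycle and $x$ is a conflict.

In both cases we obtain an $L$-knot. Patterns sharing no cell or token give disjoint knots. By Lemma 4(b) and bounded overlap, only $o(k)$ remaining patterns have repeated tokens. Discard them too.

Suppose the lemma fails. Then there are $j$ and $\gamma>0$ such that, along a subsequence, $\mathcal F_j=\{P\in\mathcal F:j(P)=j\}$ has at least $4^{-j}|\mathcal F_j|+\gamma k$ true members.

Choose $\delta$ small, and then a constant $\rho>0$ small. Draw $r=\lfloor\rho k\rfloor$ members of $\mathcal F_j$ independently. Call a draw successful if it is an undiscarded true pattern sharing no token with earlier draws. Given earlier successes, its probability of success is at least
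$$4^{-j}+\frac{\gamma k}{2|\mathcal F_j|}\ \ge\ 4^{-j}(1+\xi)$$
for a constant $\xi>0$.

If all draws succeed, the neighbours of all their cells form a safe set of size $rj$. Delete it and run the basic sampler. The total success probability is at least $4^{-k}(1+\xi)^r$, contradicting hardness. ∎

Each true cell is the root of exactly one complete true pattern.

**Lemma 10.** The size of this pattern is tight on the true cells.

*Proof.* Fix constants $K$ and $I$. Let $\mathcal F_i$ consist of the patterns with $i$ generations that have between 1 and $K$ open terminals, all in the last generation.

Attaching trivial cells at the open terminals gives a complete pattern and loses at most a factor $2^K$ in weight. This map is injective on $\bigcup_i\mathcal F_i$. All complete patterns together have weight at most $2|M|$. Hence some $i\le I$ has $w(\mathcal F_i)\le2^{K+1}|M|/I$.

By (T), the total size of the first $I$ generations below a true cell is tight: each large cell affects at most $I$ ancestors. Lemma 9 and (5) therefore show that $\mathcal F_i$ has at most $4^K|M|/I+o(k)$ true members.

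At most $2|M|/K$ true cells have more than $K$ descendants at distance exactly $i$. So at most
$$4^K|M|/I+2|M|/K+o(k)$$
true cells have a descendant at distance $I$. Choose $K$ large, and then $I$ large. ∎

**Lemma 11.** We have $|E_1|=o(k)$. For each fixed $L$, all but $o(k)$ terminals are $L$-full. Every polynomial-time recognizable class $\mathcal C$ of pointed cells has $\frac12w(\mathcal C)+o(k)$ true members.

*Proof.* Apply Lemma 9 to the complete patterns of bounded size whose root is in $\mathcal C$. By Lemma 10 and (5), $\mathcal C$ has at most $\frac12w(\mathcal C)+o(k)$ true members. For the class of all pointed cells this reads
$$|M|+|E_1|\le\tfrac12\sum_t\mu(t)+o(k)\le|M|+o(k).$$
This proves the first assertion and, by Lemma 6, the second. Applying the upper bound to both $\mathcal C$ and its complement proves the third. ∎

### 6.2 Consequences

Call a terminal $t$ with carrier $v$ *plain* if $v$ has degree 3, lies on no triangle of $H$, and is the only nonterminal of $\operatorname{cl}(\{t,v\})$. Let $B_t$ be the bubble containing $t$.

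**Lemma 12.**

(a) All but $o(k)$ terminals are plain.

(b) $|M|\le6k+o(k)$.

(c) Along a subsequence, $t\mapsto f(B_t)$ is tight on the terminals. In particular, any $o(k)$ bubbles contain $o(k)$ terminals.

*Proof.* (a) First suppose that $t$ is 2-full and its carrier $v$ lies in $X$. Then $U=\operatorname{cl}(\{t,v\})$ has three units. Every bubble adjacent to $X\cap U$ contains one of them. By Lemma 5, $X\cap U=\{v\}$, and the three units lie in distinct bubbles.

Every component of $H[U-v]$ therefore has $f\le2$. By (4), it is a single terminal. So the neighbours of $v$ are exactly the three units, and $t$ is plain.

Now let $\mathcal C$ consist of the trivial cells at non-plain terminals. A true trivial cell either belongs to an edge of $E_1$ or has its carrier in $X$. Thus $\mathcal C$ has $o(k)$ true members. By Lemma 11 it has $|\mathcal C|/4+o(k)$ true members, so $|\mathcal C|=o(k)$.

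(b) By Lemma 11, there are $|M|/2+o(k)$ true trivial cells. All but $o(k)$ are carried by degree-three vertices of $X$. Hence $|M|/2\le3k+o(k)$.

(c) Pass to a subsequence on which, for all $(j,s)$, the number of non-root bubbles with these parameters, divided by $|M|$, converges to some $p(j,s)$. By (T) and $|E_1|=o(k)$, we have $\sum p=1$. Clearly $\sum s\,p\le2$.

By Lemmas 7(b) and 11, only $o(k)$ bubbles of any bounded $f$ are adjacent to hubs. Since $|M|\ge k$, it follows that $\sum j\,p\le3$.

Choose a uniformly random terminal and an infinite sequence of fair signs. Let $\tau$ be the length of the prefix that encodes a cell at this terminal, or $\infty$ if there is none. By Lemma 11, the probability of encoding a cell with parameters $(j,s)$ tends to $p(j,s)$. In that event $\tau=2j+s-2$, and the signs up to time $\tau$ sum to $s-2$.

The expected sum at the bounded stopping time $\min(\tau,L)$ is zero. Passing to the limit gives
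$$\Big|\sum_{2j+s-2\le L}(s-2)\,p(j,s)\Big|\ \le\ L\sum_{2j+s-2>L}p(j,s).$$
The right side tends to zero as $L\to\infty$, because $p$ has finite first moments. So $\sum s\,p=2$. As there are $2|M|$ terminals in total, this proves (c). ∎

**Lemma 13.** Let $t$ be plain and $(L+1)$-full, with carrier $v\notin X$ and $f(B_t)\le L$. Then no cycle of $H$ through $v$ has at most one vertex of $X$.

*Proof.* Suppose there is such a cycle. It lies in $B_t$, or in $B_t+x$ for some $x\in N(B_t)$. By fullness, it lies in a cell $C\ni t$ with $f(C)\le L+1$.

Let $a,b$ be the neighbours of $v$ on the cycle, and let $P$ be the interior of the remaining path from $a$ to $b$. Since $t$ is plain, $P\neq\emptyset$ and $R_0=\{t,v\}$ is a cell.

Starting from $R_0$, keep vertices along the path from $a$, stopping before $b$. All the resulting cells lie in $C$, so every step is simple. We obtain a cell $R\supseteq P+a$ with $b\in N(R)$.

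The cell $U=\operatorname{cl}(R_0+b)$ has four units: $t$, $a$, and two others. Since $R$ is a cell, $f(R\cup U)>f(R)$. The union loses the unit $b$, so both other units of $U$ lie outside $N[R]$. Walking along $P$ from $b$ therefore never leaves $U$, and $P\subseteq R\cap U$.

Submodularity gives $f(R\cap U)\le3$, so its only units are $t,a,b$. The component of $(R\cap U)\setminus R_0$ containing $P$ then has $f\le2$, contradicting (4). ∎

Let $M^+$ be obtained from $M$ by marking all edges at degree-three carriers.

**Lemma 14.** Along a subsequence, $M^+$ is admissible.

*Proof.* Charge each new edge to an old terminal $t$ whose degree-three carrier is one of its ends. Each terminal is charged at most twice, so $|M^+|=O(k)$.

If the edge avoids $X$, marking it adds at most one piece of $B_t$. Otherwise it creates one singleton bubble at a vertex of $N(B_t)$. Here, if the carrier lies in $X$, Lemma 5 ensures that the other end already lies in a bubble.

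Thus the new bubbles can be assigned to old bubbles so that $B$ receives at most $3s(B)$, all with neighbourhood contained in $N(B)$. Lemma 12(c) and the old property (U) now give (T) and (U) for $M^+$.

It remains to count bad edges. Fix $L$, and consider a new bad edge charged to a terminal $t$ with $f(B_t)\le L$. The carrier of $t$ has degree three, so it is not in $X$.

By Lemmas 11 and 12, apart from $o(k)$ choices of $t$, this terminal is plain and $(L+1)$-full, and $B_t$ contains no terminal of a bad edge of $M$. The cycle witnessing badness then uses no edge of $M$ at a vertex of $B_t$. Having at most one vertex of $X$, it is a cycle of $H_M$. This contradicts Lemma 13.

So for each fixed $L$ there are $o(k)$ such edges. Lemma 12(c) now shows that $M^+$ has $o(k)$ bad edges. ∎

## 7. Proof of the theorem

Suppose the theorem is false, and take the hard sequence of Section 6. Put $M_0=S$ and $M_{i+1}=M_i^+$. By Lemma 14, we may assume that $M_0,\dots,M_{101}$ are all admissible. Their sizes lie between $k$ and $6k+o(k)$.

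Along a subsequence, there is therefore a fixed $i\le100$ with $|M_{i+1}\setminus M_i|\le k/20$. Put $M=M_i$.

Call a vertex *saturated* if it has degree 3 and all its edges are marked. Such a vertex and its three terminals form a component of $H$. Call a terminal *loose* if its carrier is not saturated.

An unsaturated degree-three carrier has at most two terminals and is incident with an edge of $M_{i+1}\setminus M_i$. By Lemma 12(a), the number $\ell$ of loose terminals is at most $k/5+o(k)$. Eventually $\ell\le k/4$. We now describe a sampler.

**Guess the unsaturated part of $X$.** Let $X_1$ be this part. Bubbles adjacent to $X_1$ contain only loose terminals and have all their neighbours in $X_1$. Lemma 5 gives $|X_1|\le\ell$.

Take a minimal family of bubbles whose neighbourhoods cover $X_1$. Guess a set containing one terminal from each, with probability $2^{-\ell}$. Explore these bubbles in turn, deleting their neighbours. By minimality, each still has a neighbour when its turn comes. By Lemma 7, all explorations succeed with probability at least $2^{-2|X_1|-\ell}$.

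We have thus found $X_1$ with probability at least $2^{-4\ell}\ge2^{-k}$. Put $G'=G-X_1$.

**Guess the bad marked edges.** This costs a factor $2^{-o(k)}$. Let $M'$ consist of the other marked edges of $G'$, and define $\sigma'$ as $\sigma$ with $M'$ in place of $S$.

No edge of $S$ is bad, so $\sigma\le\sigma'$ on all subgraphs of $G'$. Every cycle of $G-X-E_0$ consists of bad edges, so $\sigma'(G-X)=\sigma(G-X)$.

Let $V_3$ be the set of degree-three vertices of $G'$ with all their edges in $M'$. The vertices of $X\setminus X_1$ are saturated and incident with no bad edge. By Lemma 5, they still have degree three in $G'$. Hence $X\setminus X_1\subseteq V_3$, and

$$\min_{Z\subseteq V_3}\big(|Z|+\sigma'(G'-Z)\big)=k-|X_1|. \tag{6}$$

**Solve (6) by matroid parity.** Contract the edges outside $M'$ and subdivide the others twice, obtaining a graph $G^*$. Assign to each vertex of $V_3$ two of its three edges. These pairs are disjoint.

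Deleting a pair leaves its vertex pendant, so it has the same effect on the cyclomatic number as deleting the vertex. Thus
$$\sigma'(G'-Z)=\sigma'(G')-r(Z),$$
where $r(Z)$ is the rank of the union of the pairs of $Z$ in the cographic matroid of $G^*$.

We must maximize $r(Z)-|Z|$. In an inclusion-minimal maximizer, removing any pair lowers the rank by 2, so $r(Z)=2|Z|$. The task is therefore to find a largest collection of pairs whose union is independent. This is matroid parity, which is solvable in polynomial time for linearly represented matroids [12].

Given a minimizer $Z$ of (6), output $X_1\cup Z$ together with one end of each of $\sigma(G'-Z)$ edges meeting the remaining $S$-cycles. This is a solution of size at most $k$.

The sampler succeeds with probability at least $2^{-k-o(k)}$, contradicting hardness. By Lemma 1(a), the theorem follows. ∎
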